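# Unbraced segments and the breakdown of the Debye law in the random nearly isostatic kagome lattice

Claude

*Autonomous unpublished manuscript*

**Abstract.** The isostatic kagome lattice is stiffened by adding next-nearest-neighbor (NNN) springs of constant $\kappa$ with probability $P=\Delta z/4$. The coherent potential approximation (CPA) predicts that modes in excess of the Debye count first appear at a frequency of order $\Delta z$, together with strong scattering. We analyze the random lattice itself, with no effective-medium assumption. For $\omega\ll P\ll1$ and fixed $\kappa$, we prove that the number of modes per cell below $\omega$ is the Debye term plus $P\exp[-(2\sqrt3\pi+o(1))P/\omega]$. The Debye law therefore ends at a sharp threshold $\omega_c=2\sqrt3\pi P/\ln(1/P)$, a scale that is absent from the CPA. Sound waves remain asymptotically exact eigenstates until $\omega$ is of order $\Delta z$, so the onset of excess modes and the Ioffe-Regel limit are distinct. For weak springs, the mode count of the affine effective medium is correct when $\kappa\ll P/\ln^2(1/P)$ and fails when $\kappa\gg P/\ln^2(1/P)$.

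## I. INTRODUCTION

Maxwell's comparison of constraints with degrees of freedom [1] indicates when a frame can be rigid. It does not say how a barely rigid frame vibrates, a question that arises in glasses, jammed packings and mechanical metamaterials [2]. Most analytical answers rely on replacing the disordered network by a uniform effective medium. In this paper we determine the low-frequency mode count of a standard model, the kagome lattice with random NNN springs, without that replacement. We refer to these springs as braces.

### A. Soft Modes near Isostaticity

A two-dimensional central-force network is isostatic when its coordination number is $z=4$. For small $\Delta z=z-4$, the cutting argument [3] produces a plateau of anomalous modes above a frequency of order $\Delta z$. This argument is variational, so it cannot exclude further modes at lower frequency. Effective-medium theory [4] finds only sound waves there.

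### B. Randomly Braced Lattices

Souslov, Liu and Lubensky [5] studied the uniformly braced kagome lattice. Random bracing was treated within the CPA by Mao, Xu and Lubensky [6] for the square lattice, and by Mao and Lubensky [7] for the kagome lattice.

Reference [7] is our starting point. It finds an effective brace constant $\kappa_m\sim P^2$ for $\kappa\gg P$ and $\kappa_m\simeq P\kappa$ for $\kappa\ll P$. In the first regime, a single frequency $\omega_D^*\propto P$ marks both the end of the Debye-like spectrum and the onset of strong scattering. Later scaling theories for related lattices [8] are also built on effective media.

Zero modes of finite braced lattices are better understood. For the square lattice the problem maps onto a random graph [9]. For the kagome lattice, Zhang, Rocklin, Chen and Mao [10] used zero modes attached to individual lines and noted that each brace couples four of them. They postulated, with numerical support, that rigidity sets in once every line meets a brace. We prove a finite-frequency counterpart of that picture, in which unbraced segments take the place of unbraced lines.

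The idea that rare impurity-free regions govern a spectral tail is due to Lifshitz [11], and the tail of a scalar chain with random pins is classical [12]. Here the braces tie lines to other moving lines, the spectrum is gapless, and the tail must be compared with a Debye term as $P\to0$. The main task is to show that no collective motion produces more modes than single segments do. We borrow the good-block/bad-block coarse graining used for random obstacles [13], and a moment comparison due to Bandeira and van Handel [14].

### C. Review of Results

We set the mass, the nearest-neighbor (NN) spring constant and the lattice constant to one. Each brace is present independently with probability $P$. Let $\mathcal N(\omega)$ be the number of modes per unit cell with frequency at most $\omega$ in the infinite lattice. The sound speeds $c_L=\sqrt3/4$ and $c_T=1/4$ give the Debye count $\mathcal N_D$. We write

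$$\mathcal N_D(\omega)=\frac{8\omega^2}{\sqrt3\,\pi},\qquad \omega^*=\min(P,\sqrt{P\kappa}),\qquad \zeta=2\sqrt3\,\pi .$$

Our main limit is

$$P\to0,\qquad P\kappa\to0,\qquad \omega/\omega^*\to0, \tag{1}$$

with no condition on the relative rates. It includes fixed $\kappa$.

**Result 1.** In the limit (1),

$$\mathcal N(\omega)=[1+o(1)]\,\mathcal N_D(\omega)+P\,e^{-[\zeta+o(1)]P/\omega}. \tag{2}$$

If also $\kappa\gg P/\ln^2(1/P)$, then for fixed $t>0$,

$$\frac{\mathcal N(t\omega_c)}{\mathcal N_D(t\omega_c)}=\begin{cases}1+o(1),&t<1,\\ P^{-(1-1/t)+o(1)},&t>1,\end{cases}\qquad \omega_c=\frac{\zeta P}{\ln(1/P)}. \tag{3}$$

**Result 2.** Let $P\to0$ with $\kappa\ll P/\ln^2(1/P)$ and $\omega/\sqrt{P\kappa}$ fixed. Let $\mathcal N_h$ be the mode count of the homogeneous lattice with brace constant $P\kappa$. For every $\epsilon>0$,

$$\mathcal N_h((1-\epsilon)\omega)-o(\omega^2)\le\mathcal N(\omega)\le\mathcal N_h((1+\epsilon)\omega)+o(\omega^2). \tag{4}$$

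To describe scattering, expand a normalized, nonrandom Bloch wave $\phi$ in the normal modes. Let $\mu_\phi(d\Omega)$ be the disorder-averaged distribution of its weight over the mode frequencies $\Omega$.

**Result 3.** (a) Let $\phi$ be a longitudinal or transverse plane wave, and let $\omega=c_{L,T}\,q$ satisfy (1). Then the distribution of $\Omega/\omega$ converges to a point mass at $1$.

(b) Let $P\to0$ with $\kappa\gg P$, and let $\mathbf q=P\mathbf Q$ with $\mathbf Q\neq0$ fixed. Suppose that the distribution of $\Omega/P$ converges to a point mass. Then $\mathbf Q$ is parallel or perpendicular to one family of lattice lines, and $\phi$ is asymptotically a plane wave polarized perpendicular to that family.

Section II rewrites the lattice as three families of chains. Section III gives four estimates on the random lattice, two of which are proved in the appendices. Section IV derives the results and compares them with the CPA.

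## II. THE KAGOME LATTICE AS THREE FAMILIES OF CHAINS

### A. Elastic energy in line variables

The NN bonds have length $1/2$. They form straight lines along three unit vectors with $\mathbf e_1+\mathbf e_2+\mathbf e_3=0$, any two of which generate the Bravais lattice. We use a torus of $N=L^2$ cells. The limit $L\to\infty$ is always taken first, through multiples of all block lengths used below, and wavevectors are rounded to allowed values.

Each site $\mathbf r$ lies on two lines, of families $a$ and $a'$. We describe its displacement $\mathbf u$ by the projections $v_a=\mathbf e_a\cdot\mathbf u$ and $v_{a'}=\mathbf e_{a'}\cdot\mathbf u$. Let $\|v\|$ be the Euclidean norm of these $6N$ variables. Twice the NN energy and the mass form are

$$K(v)=\sum_{a,\mathbf r}\left[v_a(\mathbf r+\tfrac12\mathbf e_a)-v_a(\mathbf r)\right]^2,\qquad M(v)=\sum_{\mathbf r}|\mathbf u|^2=\frac43\sum_{\mathbf r}(v_a^2+v_{a'}^2+v_av_{a'}). \tag{5}$$

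Thus $K$ describes uncoupled chains, and $\frac23\|v\|^2\le M(v)\le2\|v\|^2$. We use one symbol for a quadratic form, its matrix and its Hermitian extension.

A brace $b$ is a short diagonal of a hexagon and is perpendicular to one family, $a''$. It joins a site $\mathbf r$ on lines of families $a,a''$ to a site $\mathbf r'$ on lines of families $a',a''$. Its direction is $\pm(\mathbf e_{a'}-\mathbf e_a)/\sqrt3$, and

$$\mathbf e_{a'}-\mathbf e_a=2\mathbf e_{a'}+\mathbf e_{a''}=-(2\mathbf e_a+\mathbf e_{a''}).$$

Its extension is therefore $\pm B_bv/\sqrt3$, where

$$B_bv=2v_a(\mathbf r)+2v_{a'}(\mathbf r')+v_{a''}(\mathbf r)+v_{a''}(\mathbf r'). \tag{6}$$

Let $\eta_b\in\{0,1\}$ be the occupation of $b$. The modes solve $Hv=\Omega^2Mv$, with

$$H=K+\frac\kappa3V,\qquad V(v)=\sum_b\eta_b(B_bv)^2 .$$

We also write $U(v)=\sum_b(B_bv)^2$ and $\delta V=V-PU$.

Split $V=W+X$, where $X$ contains the products of variables from different families and

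$$W(v)=\sum_b\eta_b\left\{4v_a(\mathbf r)^2+4v_{a'}(\mathbf r')^2+[v_{a''}(\mathbf r)+v_{a''}(\mathbf r')]^2\right\}. \tag{7}$$

We call the first two terms *pins* and the last a *rung*. Each variable enters four braces: two as a pin, and two as a rung, one to each adjacent parallel line. A brace appears only once in a given family, so the pins and rungs of one family are all independent.

### B. Long-wavelength Bloch waves

A Bloch wave has the form $v_a(\mathbf r)=N^{-1/2}(\alpha_a\pm\beta_a)e^{i\mathbf q\cdot\mathbf r}$, where the sign distinguishes the two sublattices on lines of family $a$. With $\sigma=\alpha_1+\alpha_2+\alpha_3$, Eqs. (5) and (6) give

$$K(v)=8\sum_a\left[\sin^2\frac{\mathbf q\cdot\mathbf e_a}{4}|\alpha_a|^2+\cos^2\frac{\mathbf q\cdot\mathbf e_a}{4}|\beta_a|^2\right], \tag{8}$$

$$|B_bv|=N^{-1/2}\left[2|\sigma|+O(|\beta|+q|\alpha|)\right]. \tag{9}$$

As a check, take $P=1$, $\mathbf q=0$, $\alpha_a=1$ and $\beta=0$. Then $U=216$ and $M=12$, which gives the known rotational mode $\Omega^2=6\kappa$ [5,7].

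The plane waves $\mathbf u=N^{-1/2}\mathbf u_0e^{i\mathbf q\cdot\mathbf r}$ are exactly the Bloch waves with $\beta=0$ and $\sigma=0$. For them,

$$M=3|\mathbf u_0|^2,\qquad K=\tfrac3{16}\left(q^2|\mathbf u_0|^2+2|\mathbf q\cdot\mathbf u_0|^2\right)[1+O(q^2)],\qquad U\le Cq^2M. \tag{10}$$

This yields $c_L$, $c_T$ and $\mathcal N_D$. Unless stated otherwise, $C$ denotes an absolute constant whose value may change from line to line.

We will compare the random lattice with a homogeneous one. Fix $\gamma,\Lambda\ge1$ and set

$$A=K+\gamma\omega^2U+\omega^2M .$$

For a Bloch wave with $q\le\Lambda\omega$, write $v=p+y$, where $p$ is the $M$-orthogonal projection onto plane waves. Equations (8) and (9) give

$$\|y\|^2\le C(|\beta|^2+|\sigma|^2)\le C[K(v)+U(v)+q^2\|v\|^2].$$

For small enough $\omega$ we therefore have

$$\omega^2\|y\|^2\le C\gamma^{-1}A(v),\qquad K(p)^{1/2}\le K(v)^{1/2}+Cq\|y\|. \tag{11}$$

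The second bound is the triangle inequality for the $\alpha$ part of (8).

Suppose that $K+\gamma\omega^2U\le\lambda\omega^2M$ on a space of Bloch waves of wavevector $\mathbf q$, with $1\le\lambda\le2$. For large $\gamma$, Eq. (11) gives $\|y\|\le C\gamma^{-1/2}\|p\|$, so $v\mapsto p$ is injective on that space. Since $q\|p\|\le CK(p)^{1/2}$, it also gives $K(p)\le(1+C\gamma^{-1/2})\lambda\omega^2M(p)$. Summing over $q\le\Lambda\omega$, the number per cell of eigenvalues of $K+\gamma\omega^2U$, relative to $M$, that do not exceed $\lambda\omega^2$ is at most

$$(1+C\gamma^{-1/2})\,\lambda\,\mathcal N_D(\omega). \tag{12}$$

## III. MODE COUNTING ON THE RANDOM LATTICE

We say that an inequality holds *at cost* $n$ if it holds on a random linear subspace whose mean codimension per cell is at most $n$. Costs add when inequalities are combined. By the min-max principle, if $H>\omega^2M$ holds at cost $n$, then $\mathcal N(\omega)\le n$.

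Define

$$x=P/\omega,\qquad g=\gamma\omega^2/P,\qquad R(v)=K(v)+\omega^2\|v\|^2 .$$

In this section $\epsilon$, $\gamma$ and $\Lambda$ are fixed, with $\epsilon$ small. Each estimate holds once $P$ is small enough and $x$ is large enough.

Let $S$ project onto wavevectors $q\le\Lambda\omega$ in the first Brillouin zone, and write $v=s+w$ with $s=Sv$. The forms $K$, $M$, $U$ and $R$ are translation invariant, so they do not couple $s$ to $w$.

A *sampling map* of family $a$ is a map $(Jv)_{\mathbf h}=v_a(\mathbf r_0+\mathbf h)$, where $\mathbf h$ runs over the Bravais lattice. There are six braces per cell. For each of them, the four terms of (6) define four sampling maps.

**Estimate 1.** If $J$ and $J'$ belong to different families, then $\omega^2|\langle Jw,J'w\rangle|\le C\Lambda^{-1}R(w)$.

*Proof.* Translation by $\mathbf e_a$ is two steps along a line. Hence $\sum_{\mathbf q}\sin^2(\mathbf q\cdot\mathbf e_a/2)|\widehat{Jw}(\mathbf q)|^2\le K(w)$, with a unitary Fourier transform, and likewise for $J'$. Since $\mathbf e_a$ and $\mathbf e_{a'}$ generate the lattice, one of the two sines has modulus at least $\Lambda\omega/C$ whenever $q>\Lambda\omega$. The Cauchy-Schwarz inequality gives $|\langle Jw,J'w\rangle|\le C(\Lambda\omega)^{-1}K(w)^{1/2}\|w\|$. ∎

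**Estimate 2.** The bound $g|\langle s,\delta V(s+2w)\rangle|\le\epsilon R(v)$ holds at cost $o(\omega^2)$.

*Proof.* On an infinite chain the diagonal entries of $R^{-1}$ equal $1/(\omega\sqrt{4+\omega^2})$. Thus, for large $L$,

$$B_bR^{-1}B_b^{T}\le C/\omega. \tag{13}$$

Put $\Gamma=gR^{-1/2}S\,\delta V R^{-1/2}$. Independence of the $\eta_b$ and $\operatorname{rank}S\le C\Lambda^2\omega^2N$ give

$$\mathbb E\operatorname{Tr}\Gamma^T\Gamma\le g^2P\,\frac C\omega\operatorname{Tr}(USR^{-1})\le C\gamma^2\Lambda^2N\,\frac{\omega^2}{x}.$$

The mean number per cell of singular values above $\epsilon/2$ is therefore $o(\omega^2)$. Require $R^{1/2}s$ to be orthogonal to the corresponding left singular vectors, and use $R(s+2w)\le4R(v)$. ∎

**Estimate 3.** Let $J,J'$ be sampling maps of the same brace type, with occupations $\eta_{\mathbf h}$. Set

$$F(v)=\frac{\omega^2}{P}\sum_{\mathbf h}(\eta_{\mathbf h}-P)(Jv)_{\mathbf h}(J'v)_{\mathbf h}.$$

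If the two families differ, $|F|\le\epsilon R$ holds at cost $Pe^{-\zeta x}$. If they coincide, it holds at cost $Pe^{-cx}$ for some $c=c(\epsilon)>0$.

The proof is in Appendix A. In the first case the exponent does not deteriorate as $\epsilon\to0$. This lets us average the coupling between families while keeping the disorder within each family.

**Estimate 4.** If $\gamma\ge\gamma_0(\epsilon)$, then

$$K(v)+gW(v)\ge\tfrac43(1+\epsilon)\,\omega^2\|v\|^2$$

holds at cost $Pe^{-(1-3\epsilon)\zeta x}$.

The proof is in Appendix B.

## IV. RESULTS AND DISCUSSION

### A. Phonon density of states

We prove Result 1 through two lower bounds and a matching upper bound.

*Unbraced segments.* Let $n_\omega=\sqrt3\pi/(2\omega)$ and $n=\lfloor n_\omega\rfloor$. On the lines of family 1, consider each site that carries an occupied brace and is followed by $n$ sites that carry none. There are $2[1-(1-P)^4](1-P)^{4n}$ such segments per cell.

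On one segment put $v_1=\sin[\pi i/(n+1)]$ for $i=1,\dots,n$, and set all other variables to zero. Then $V=0$ and $M=\frac43\|v\|^2$, so

$$H/M=3\sin^2\frac{\pi}{2(n+1)}\le\omega^2 .$$

Different segments give vectors that are orthogonal in both $H$ and $M$. Since $4n_\omega=\zeta/\omega$,

$$\mathcal N(\omega)\ge2P(1-P)^{\zeta/\omega}\qquad\text{for all }P,\ \kappa\text{ and }0<\omega\le1. \tag{14}$$

*Sound waves.* Take the span of the longitudinal and transverse plane waves with $c_{L,T}\,q\le(1-\epsilon)\omega$. Its dimension per cell is $(1-\epsilon)^2\mathcal N_D$, and on it $K\le(1-\epsilon)\omega^2M$ for small $\omega$.

By (10), the mean trace of $\kappa V/3$ on this space, relative to $M$, is at most $CP\kappa\omega^2$ per dimension. On average, at most a fraction $CP\kappa/\epsilon$ of its eigenvalues exceed $\epsilon\omega^2$. On the span of the remaining eigenvectors, $H\le\omega^2M$. Hence $\mathcal N\ge[1-o(1)]\mathcal N_D$.

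Averaging this bound and (14), with weights $1-1/x$ and $1/x$, proves the lower bound in (2).

*Upper bound.* Fix a small $\epsilon$, then $\gamma\ge\max(\gamma_0(10\epsilon),\epsilon^{-2})$, and then $\Lambda\ge C\gamma/\epsilon$. In the limit (1) we eventually have $g\le\kappa/3$, and so $H\ge K+gV$. With $\bar X=\mathbb EX$, there is an exact decomposition

$$[K+gV-\omega^2M](v)=[K+\gamma\omega^2U-\omega^2M](s)+[K+gW-\tfrac43\omega^2](w)+\mathcal E_1+\mathcal E_2+\mathcal E_3, \tag{15}$$

where

$$\mathcal E_1=g\bar X(w)-\omega^2\left[M(w)-\tfrac43\|w\|^2\right],\quad \mathcal E_2=g\langle s,\delta V(s+2w)\rangle,\quad \mathcal E_3=g(X-\bar X)(w).$$

The term $\mathcal E_1$ is a sum of a bounded number of the products in Estimate 1, with coefficients $O(\gamma)$. The term $\mathcal E_3$ is a similar sum of the forms in Estimate 3, all with different families. We apply Estimates 1–3, using $\epsilon/(C\gamma)$ in the last. They give $|\mathcal E_i|\le\epsilon R(v)$ for each $i$, at total cost $o(\omega^2)+CPe^{-\zeta x}$.

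Equation (12) with $\lambda=1+10\epsilon$ shows that the first bracket on the right of (15) exceeds $3\epsilon R(s)$ for $s\ne0$, at cost $(1+C\epsilon)\mathcal N_D$. Estimate 4, with $10\epsilon$ in place of $\epsilon$, shows that the second bracket exceeds $3\epsilon R(w)$ for $w\ne0$.

Since $R(v)=R(s)+R(w)$, the expression (15) is positive definite on the intersection of all these subspaces. Therefore

$$\mathcal N(\omega)\le(1+C\epsilon)\mathcal N_D+o(\omega^2)+CPe^{-(1-30\epsilon)\zeta x}.$$

As $\epsilon$ is arbitrary, Eq. (2) follows.

The ratio of the second term of (2) to the first is $P^{-1}e^{-[\zeta+o(1)]x}$. At $\omega=t\omega_c$ it equals $P^{-1+1/t+o(1)}$. The condition $\kappa\gg P/\ln^2(1/P)$ ensures that $\omega_c\ll\omega^*$, which proves (3).

### B. Weak braces and the affine medium

Under the hypotheses of Result 2, $\kappa$ is a fixed multiple of $\omega^2/P$, and $x/\ln(1/P)\to\infty$. The average $\bar H=\mathbb EH$ is the homogeneous lattice with brace constant $P\kappa$. Apply Estimate 3 to every term of $\delta V$. For any $\epsilon'>0$, this gives

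$$|H-\bar H|\le\epsilon'R\le\epsilon'(\bar H+\tfrac32\omega^2M)$$

at cost $CPe^{-cx}=C\omega^2x^2e^{-cx}/P=o(\omega^2)$.

Take $\epsilon'$ small compared with $\epsilon$. On this subspace, $\bar H>(1+\epsilon)^2\omega^2M$ implies $H>\omega^2M$, and $\bar H\le(1-\epsilon)^2\omega^2M$ implies $H\le\omega^2M$. The min-max principle then gives (4).

### C. Phonon scattering and the Ioffe-Regel limit

*Proof of Result 3(a).* Normalize $M(\phi)=1$ and let $\xi=\Omega^2/\omega^2$. By (10), $\int\xi\,d\mu_\phi=\mathbb EH(\phi)/\omega^2\to1$. In view of the identity

$$\frac{(\xi-1)^2}{\xi+1}=\xi-3+\frac4{\xi+1},$$

it suffices to show that $\limsup\int(\xi+1)^{-1}d\mu_\phi\le1/2$.

With $f=M\phi$, this integral equals $\omega^2\mathbb E\langle f,(H+\omega^2M)^{-1}f\rangle$. For fixed $\gamma$ we eventually have $H+\omega^2M\ge A+g\,\delta V\ge\frac23R$. Put $\psi=A^{-1}f$, which is not random. The second-order resolvent identity and (13) give

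$$\mathbb E\langle f,(A+g\,\delta V)^{-1}f\rangle\le A(\psi)+\tfrac32g^2\,\mathbb E\langle\delta V\psi,R^{-1}\delta V\psi\rangle\le A(\psi)+\frac{Cg^2P}{\omega}U(\psi).$$

Since $gPU\le A$, the right side is at most $(1+C\gamma/x)A(\psi)$.

Now $A(\psi)=\sup_v|\langle\phi,Mv\rangle|^2/A(v)$, taken over Bloch waves of wavevector $\mathbf q$. The numerator depends only on the projection $p$. Since $q\le4\omega$, Eq. (11) gives $K(p)+\omega^2M(p)\le(1+C\gamma^{-1/2})A(v)$. Equation (10) then yields

$$\omega^2A(\psi)\le\tfrac12+C\gamma^{-1/2}+o(1).$$

Taking the limit (1) and then $\gamma\to\infty$ completes the proof. ∎

*Proof of Result 3(b).* Suppose that $\Omega/P$ concentrates at $\nu$. Constants may now depend on $\nu$ and $\mathbf Q$. Let $\psi$ be the projection of $\phi$ onto modes with $\Omega\le(\nu+1)P$. Then

$$\mathbb E\|\phi-\psi\|^2\to0,\qquad H(\psi)\le CP^2,\qquad \mathbb E\|(H-\nu^2P^2M)\psi\|^2=o(P^4). \tag{16}$$

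The matrix $K$ is bounded, so $K(\phi)\to0$, and (8) gives $\beta\to0$. Pass to a subsequence on which $\alpha$ converges, and replace the amplitudes of $\phi$ by their limits while keeping $\psi$. Then (16) still holds, $\alpha\ne0$, and $y=\phi-\psi$ satisfies $K(y)\le CP^2$.

We first show that the braces force $\sigma=0$. Cut the lines into blocks $I$ of $\ell\simeq\delta/P$ sites, with $\delta<1/32$. Let $V'$ retain those occupied braces that share none of their four blocks with another occupied brace. Each block meets $4\ell$ braces, so an occupied brace is retained with probability at least $1/2$. By (9),

$$\mathbb EV'(\phi)\ge P[12|\sigma|^2-o(1)].$$

On the other hand, $V'(\psi)\le3H(\psi)/\kappa=o(P)$, and

$$V'(y)\le C\sum_I\max_I|y|^2\le C[\|y\|^2/\ell+\ell K(y)].$$

Thus $\mathbb EV'(\phi)\le C\delta P+o(P)$. Letting $\delta\to0$ gives $\sigma=0$.

Next we test the equation of motion on unbraced segments. Take $\ell\simeq1/P$ and a smooth function $\chi$, compactly supported in $(0,1)$, with integral one. On every block of family $a$ that meets no occupied brace, put $f_a=N^{-1/2}\chi(j/\ell)e^{i\mathbf q\cdot\mathbf r}$ at the $j$th site. Put $f=0$ elsewhere.

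Then $Hf=Kf$, $\|f\|\le C$ and $\|Kf\|\le CP^2$. Equation (16) therefore implies

$$\mathbb E\langle f,(K-\nu^2P^2M)\phi\rangle=o(P^2).$$

We can also evaluate the left side directly. A block is unbraced with probability tending to $e^{-4}$. The amplitude of $M\phi$ on family $a$, averaged over its two sublattices, is $\frac43[\alpha_a+\frac14(\sigma-\alpha_a)]=\alpha_a$. The left side is thus $2e^{-4}P^2\alpha_a[(\mathbf Q\cdot\mathbf e_a)^2/4-\nu^2]+o(P^2)$, and so

$$\alpha_a\left[(\mathbf Q\cdot\mathbf e_a)^2-4\nu^2\right]=0,\qquad a=1,2,3 .$$

Because $\sigma=0$, at least two of the $\alpha_a$ are nonzero. The three numbers $\mathbf Q\cdot\mathbf e_a$ sum to zero and are not all zero, so they cannot have equal moduli. Hence exactly one amplitude, $\alpha_{a''}$, vanishes, and the polarization is perpendicular to $\mathbf e_{a''}$. The remaining condition $|\mathbf Q\cdot\mathbf e_a|=|\mathbf Q\cdot\mathbf e_{a'}|$ makes $\mathbf Q$ parallel or perpendicular to $\mathbf e_{a''}$. ∎

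In particular, the transverse wave along an isostatic direction, studied in Ref. [7], is asymptotically an eigenstate for $q\ll P$. It ceases to be one at $q\sim P$, whatever rotational component is mixed into it. In this sense the Ioffe-Regel frequency is of order $\Delta z$. We have not determined the line shape.

### D. Comparison with the coherent potential approximation

For fixed $\kappa$, the CPA identifies the scattering scale correctly but misses the onset of excess modes. At $\omega=tP$ with any fixed $t>0$, Eq. (14) gives at least of order $P$ modes per cell. The Debye-like CPA spectrum below $\omega_D^*$ contains only of order $P^2$. Throughout the window $\omega_c\ll\omega\ll P$, sound waves are sharp, yet they account for a vanishing fraction of the modes.

The discrepancy extends into the regime $\kappa\ll P$, where the CPA reduces to the affine medium. Results 1 and 2 place the boundary for the validity of its mode count at $\kappa\sim P/\ln^2(1/P)$.

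These statements are asymptotic. Equation (2) fixes the constant in the exponent but not the prefactor of the tail, and below $\omega_c$ the tail is absorbed in the error of the Debye term. Moreover, the expression for $\omega_c$ falls below $P$ only when $P<e^{-\zeta}\approx2\times10^{-5}$. Our results are therefore compatible with the CPA being a good approximation at the values $P\ge10^{-2}$ used for the spectra in Ref. [7]. The proofs also rely on straight lines of bonds, and we make no claim about distorted lattices or jammed packings.

In summary, the mode count of the random kagome lattice well below $\omega^*$ is that of sound waves plus that of single unbraced segments, the latter to leading exponential order. The two become comparable at $\omega_c\simeq(\sqrt3\pi/2)\,\Delta z/\ln(1/\Delta z)$, while plane waves survive up to frequencies of order $\Delta z$.

## APPENDIX A: FLUCTUATIONS OF THE COUPLING BETWEEN LINES

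Both appendices use the following blocks. Given $\delta>0$, choose an even $\ell$ with $\delta/(2\omega)\le\ell\le\delta/\omega$. Put $d=P\ell$, so that $\delta x/2\le d\le\delta x$. Cut each line of family $a$ wherever $\mathbf e_a\cdot\mathbf r$ passes a multiple of $\ell/2$.

Each block has $\ell$ sites, and there are $6/\ell=o(P)$ blocks per cell. Rungs are perpendicular to their lines, so they join a block to exactly one block on each adjacent line. If $K_I$ is the part of $K$ inside a block $I$, then

$$|v(\mathbf r)-v(\mathbf r')|^2\le\ell K_I(v)\qquad(\mathbf r,\mathbf r'\in I). \tag{A1}$$

### 1. Reduction to block averages

To prove Estimate 3, set $\tau=\epsilon/5$, $\lambda=(\zeta+1)/\tau$ and $\delta=e^{-\lambda-1}\le\tau$. Let $Z_I$ be the number of occupied $\mathbf h$ that $J$ samples in $I$. For a block in the family of $J$, it is binomial with mean $d/2$.

Whenever $Z_I>\tau x$, require both the mean of $v$ on $I$ and these $Z_I$ sampled values to vanish. The mean number of conditions per block is at most

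$$\mathbb E\,e^{Z_I+\lambda(Z_I-\tau x)}\le\exp(de^{\lambda+1}-\lambda\tau x)\le e^{-\zeta x}.$$

Do the same for $J'$. Let $\Pi$ replace $v$ by its block means. On the resulting subspace, (A1) gives

$$\sum_{\mathbf h}(\eta_{\mathbf h}+P)[J(v-\Pi v)]_{\mathbf h}^2\le2\tau x\ell K(v),\qquad \sum_{\mathbf h}(\eta_{\mathbf h}+P)(J\Pi v)_{\mathbf h}^2\le\frac{2\tau x}{\ell}\|v\|^2,$$

and likewise for $J'$. By the Cauchy-Schwarz inequality,

$$|F(v)-F(\Pi v)|\le\tau\omega\left[2\ell K(v)+4K(v)^{1/2}\|v\|\right]\le4\tau R(v).$$

Let $\xi_I$ be $\sqrt\ell$ times the mean of $v$ on $I$, so that $|\xi|\le\|v\|$. Then

$$F(\Pi v)=\frac{\omega^2}{d}\sum_{\mathbf h}(\eta_{\mathbf h}-P)\,\xi_{I(\mathbf h)}\,\xi_{I'(\mathbf h)}, \tag{A2}$$

where $I(\mathbf h)$ and $I'(\mathbf h)$ are the blocks sampled by $J$ and $J'$. It remains to bound the modulus of (A2) by $\tau\omega^2|\xi|^2$.

### 2. Lines of the same family

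Here either $J=J'$, or the maps sample the two ends of a rung. In both cases $I\mapsto I'$ is a bijection, and the coefficient of $\xi_I\xi_{I'}$ in the sum is $Z_I-d/2$. Require $\xi_I=0$ whenever $|Z_I-d/2|>\tau d$. By Chernoff's bound this event has probability at most $2e^{-cx}$ for some $c(\epsilon)>0$. This proves the second case of Estimate 3.

### 3. Lines of different families

Two nonparallel lines determine $\mathbf h$ uniquely. The pairs $\{I(\mathbf h),I'(\mathbf h)\}$ are therefore the edges of a simple graph on the $n_B$ blocks, with degrees at most $\ell$. Equation (A2) equals $(\omega^2/2d)\,\xi^TY\xi$, where the symmetric matrix $Y$ has independent entries $\eta_{\mathbf h}-P$ on these edges. It suffices to remove the eigenvectors of $Y$ whose eigenvalues exceed $2\tau d$ in modulus.

We count them by adapting the argument of Ref. [14]. Let $j=\lceil x\rceil\ge2d$, and let $Y'$ be an independent copy of $Y$. Jensen's inequality gives $\mathbb E\operatorname{Tr}Y^{2j}\le\mathbb E\operatorname{Tr}(Y-Y')^{2j}$. The entries of $Y-Y'$ are symmetrically distributed on $\{0,\pm1\}$ and are nonzero with probability at most $2P$.

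Expand the trace in closed walks of length $2j$. Only walks that use every edge an even number of times contribute. Such a walk with $m$ distinct vertices has $m\le j+1$ and weight at most $(2P)^{m-1}$. Its *shape* is obtained by relabeling the vertices in order of first appearance. A given shape and starting point admit at most $\ell^{m-1}$ walks. Hence

$$\mathbb E\operatorname{Tr}Y^{2j}\le n_B\sum_{\text{even shapes}}j^{\,m-1}.$$

Let $G$ be a symmetric $r\times r$ matrix with independent standard Gaussian entries on and above the diagonal. Lemma 2.2 of Ref. [14] states that $\mathbb E\|G\|^{2j}\le(2\sqrt r+2\sqrt{2j})^{2j}$ for $j\ge2$.

Take $r=2j$. Each even shape contributes at least $r(r-1)\cdots(r-m+1)\ge rj^{m-1}$ to $\mathbb E\operatorname{Tr}G^{2j}$, and this trace is at most $r\,\mathbb E\|G\|^{2j}$. The sum over shapes is therefore at most $(32j)^j$.

By Markov's inequality, the mean fraction of eigenvectors to be removed is at most

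$$\left(\frac{8j}{\tau^2d^2}\right)^j\le\left(\frac{64}{\tau^2\delta^2x}\right)^{x}\le e^{-\zeta x}$$

for large $x$. Since $n_B/N=o(P)$, this completes the proof of Estimate 3. ∎

## APPENDIX B: CHAINS WITH RANDOM PINS AND RUNGS

We prove Estimate 4. Choose $\theta\in(0,1)$ with $\theta+\theta\ln(1/\theta)\le\epsilon$. We use the blocks of Appendix A with a new value of $\delta$, which depends only on $\epsilon$ and is fixed below.

### 1. Good and bad blocks

Call a block *anchored* if at least $\theta d$ of its $2\ell$ pins are occupied. Call it *good* if it is anchored, or if at least $\theta d$ occupied rungs join it to an anchored block. Otherwise call it *bad*.

For a binomial variable $Z$ with $i\ell$ trials, $i=1,2$, and success probability $P$,

$$\Pr(Z<\theta d)\le\theta^{-\theta d}\,\mathbb E\theta^Z\le e^{-(1-\epsilon)id}.$$

A bad block is not anchored. On each of its two sides, either the rungs are too few or the neighbor is not anchored. The pins and rungs of a family are independent, so

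$$\Pr(\text{bad})\le e^{-2(1-\epsilon)d}\left[e^{-(1-\epsilon)d}+e^{-2(1-\epsilon)d}\right]^2\le4e^{-4(1-\epsilon)d}. \tag{B1}$$

For different blocks on one line, these events involve disjoint sets of braces and are independent.

In an anchored block, some occupied pin carries at most a fraction $1/(\theta d)$ of the block's pin energy. By (A1), this controls $v$ throughout the block. For any other good block, the same reasoning applied to its rungs controls $v$ in terms of the anchored neighbor. Each term of $K$ and $W$ is used a bounded number of times, so

$$\sum_{I\text{ good}}\max_Iv^2\le C\left[\ell K(v)+\frac{W(v)}{\theta d}\right]\le C\ell\,[K(v)+gW(v)]. \tag{B2}$$

The last step holds for $\gamma\ge\gamma_0=4/(\theta\delta^2)$, because $g\ell d=\gamma\omega^2\ell^2\ge\gamma\delta^2/4$.

### 2. Removal of long bad segments

Let $m=\lfloor(1-\epsilon)n_\omega/\ell\rfloor$. For $\delta\le\epsilon$ we have $m\ell\ge(1-2\epsilon)n_\omega$ and $m\le C/\delta$.

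Mark the first site of each good block. Also mark the first site of every sequence of $m$ consecutive bad blocks, and require $v=0$ there. By (B1) and $4Pn_\omega=\zeta x$, the cost of these conditions is at most

$$\frac6\ell\,4^m e^{-4(1-\epsilon)Pm\ell}\le Pe^{-(1-3\epsilon)\zeta x}$$

for large $x$.

Consecutive marks on a line are now at most $m\ell$ steps apart. Write $v=v^0+v^1$, where $v^1$ interpolates linearly between the marked values. The two parts are orthogonal in $K$, and $v^0$ vanishes at the marks. The lowest eigenvalue of a chain with fixed ends bounds $v^0$, and convexity bounds $v^1$:

$$\|v^0\|\le\frac{K(v)^{1/2}}{2\sin(\pi/2m\ell)},\qquad \|v^1\|^2\le m\ell\sum_{\text{marks}}v^2 .$$

Only marks in good blocks contribute to the sum. Using (B2), $m\ell\le(1-\epsilon)n_\omega$ and $\ell\le\delta n_\omega$, we obtain

$$\|v\|\le\frac{n_\omega}{\pi}\left[1-\epsilon+o(1)+C\sqrt\delta\,\right][K(v)+gW(v)]^{1/2}.$$

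Choose $\delta$ so that $C\sqrt\delta\le\epsilon/4$. The first bracket is then eventually at most $1-\epsilon/2$. Since $(\pi/n_\omega)^2=\frac43\omega^2$, Estimate 4 follows. ∎
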